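\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\qInn}{qInn}
\DeclareMathOperator{\fl}{Flux}
\DeclareMathOperator{\ham}{Ham}
\DeclareMathOperator{\symp}{Symp}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\der}{Der}
\DeclareMathOperator{\cl}{Cl}

\newtheorem{theoremintro}{Theorem}
\newtheorem{theoremprinc}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{The flux exact sequence of a star product by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of La Fuente-Gravy's theorem that the Hamiltonian automorphisms of a star product on a closed symplectic manifold form the kernel of the formal flux morphism. The point is that, if the path generated by derivations $D_t$ has zero flux, then the time-one maps of $sD_t$ form a Hamiltonian path in the variable $s$.
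\end{abstract}

\noindent{\footnotesize{\bf Keywords:} Star products, Hamiltonian automorphisms, Flux morphism, Heisenberg equation.\\
{\bf Mathematics Subject Classification (2020):} Primary 53D55, Secondary 22E65}

\tableofcontents

\section{Introduction}

We give a simpler proof of the exact sequence which describes the Hamiltonian automorphisms of a star product in terms of their flux. Everywhere below, $(M,\omega)$ is a closed symplectic manifold and $*$ is an arbitrary star product on it.

The flux of a symplectic isotopy was introduced by Calabi \cite{Cal}. By a theorem of Banyaga \cite{Ban}, the Hamiltonian diffeomorphisms are the endpoints of the isotopies with zero flux. La Fuente-Gravy \cite{LF} carried this over to deformation quantization. There, a smooth family of derivations $D_t$ of $*$ generates a path of automorphisms through the Heisenberg equation
\begin{equation}\label{eq:Heis}
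\frac{d}{dt}A_t=D_tA_t,\qquad A_0=\Id .
\end{equation}
The endpoints $A_1$ obtained with $D_t=\frac1\nu[H_t,\cdot\,]_*$ form the set $\ham(M,*)$. It lies in the group $\aut_0(M,*)$ of automorphisms whose classical limit is symplectically isotopic to the identity. Each derivation $D$ has a class $c(D)\in H^1_{dR}(M)[[\nu]]$, and the formal flux of a path is $\fl^*(\{A_t\})=\int_0^1c(D_t)\,dt$. The main theorem of \cite{LF} reads as follows.

\begin{theoremintro}[La Fuente-Gravy]\label{theor:SES}
Let $\Gamma(M,*):=\fl^*(\pi_1(\aut_0(M,*)))$ be the group of fluxes of smooth loops. Sending $A$ to the flux of any smooth path from $\Id$ to $A$ defines a morphism $\Fcal$, and the sequence of groups
$$1\rightarrow\ham(M,*)\rightarrow\aut_0(M,*)\stackrel{\Fcal}{\rightarrow}\frac{H^1_{dR}(M)[[\nu]]}{\Gamma(M,*)}\rightarrow1$$
is exact.
\end{theoremintro}

The difficulty is to show that a path with zero flux ends in $\ham(M,*)$. The proof in \cite[Theorem 4.4]{LF} follows the classical one \cite{Ban,MS}, which Xu \cite{Xu} also used for symplectic groupoids. It corrects the path twice. The first correction achieves $\int_0^1D_t\,dt=0$, and uses a previous proof that $\ham(M,*)$ is a group. The second composes $A_t$ with the time-one map of $-\int_0^tD_u\,du$. One then checks, by homotopy invariance and additivity, that each initial segment of the new path has zero flux. Additivity in turn rests on a study of how automorphisms act on derivations by conjugation.

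We do not correct the path. We multiply its generator by a number $s\in[0,1]$ and follow the endpoint as $s$ varies. This gives another path from $\Id$ to $A_1$, and we show that its generator has class $\fl^*(\{A_t\})$ \emph{at every time $s$}. If the flux is zero, this path is already Hamiltonian. The argument is a single application of a variation formula, Lemma \ref{lem:var}, which also yields additivity and homotopy invariance. The two corrections, the fluxes of initial segments and the conjugation rules are no longer needed. That $\ham(M,*)$ is a normal subgroup becomes a consequence of the proof.

The variation formula is not new. It is the computation by which \cite{Ban} and \cite[Proposition 4.1]{LF} prove homotopy invariance, with the endpoint left free. Treating the endpoint of a path as a function of its generator is also classical in Lie theory, see Duistermaat--Kolk \cite[Chapter 1]{DK} and Kriegl--Michor \cite{KM}. Our contribution is the use of the family $sD_t$ to find the kernel, which we have not met in the literature on the flux.

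Section \ref{sect:prelim} sets up the objects in the statement. It quotes three standard facts, (A), (B) and (C), which predate \cite{LF} and do not involve the flux. Section \ref{sect:flux} proves the theorem.

\section{Derivations and automorphisms of a star product}\label{sect:prelim}

Our conventions are those of \cite{LF}: $i(X_F)\omega=dF$ and $\{F,G\}=X_F(G)$. A {\bf star product} is an associative $\R[[\nu]]$-bilinear product
$$F*G=FG+\sum_{r\geq1}\nu^rC_r(F,G)$$
on $C^\infty(M)[[\nu]]$. The $C_r$ are bidifferential operators vanishing on constants, and $C_1^-=\{\cdot,\cdot\}$, where $C_r^-(F,G):=C_r(F,G)-C_r(G,F)$.

Put $I:=[0,1]$. A family $L_x$, $x\in I^k$, of $\R[[\nu]]$-linear operators on $C^\infty(M)[[\nu]]$ is {\bf smooth} if $L_xF\in C^\infty(I^k\times M)[[\nu]]$ for each $F\in C^\infty(M)$. Derivatives and integrals are taken order by order in $\nu$.

\subsection{Derivations}

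Let $\der(M,*)$ be the Lie algebra of $\R[[\nu]]$-linear {\bf derivations} of $*$. Those of the form $D_H:=\frac1\nu[H,\cdot\,]_*$ with $H\in C^\infty(M)[[\nu]]$ are {\bf quasi-inner}, and make up the subspace $\qInn(M,*)$. We use the following description, see \cite{BCG} or the proof of \cite[Lemma 5.1]{GR}.

\begin{itemize}
\item[(A)] On a contractible open set $U$, each derivation $D$ equals $\frac1\nu[H_U,\cdot\,]_*$ for some $H_U\in C^\infty(U)[[\nu]]$, unique up to a constant. Setting $\alpha_D|_U:=dH_U$ gives a linear bijection $D\mapsto\alpha_D$ from $\der(M,*)$ to the formal series of closed $1$-forms.
\end{itemize}

The {\bf class} of $D$ is $c(D):=[\alpha_D]\in H^1_{dR}(M)[[\nu]]$; in \cite{LF} it is written $[i(p(D))\omega]$. By (A), the map $c$ is onto and its kernel is $\qInn(M,*)$. Moreover,
\begin{equation}\label{eq:comm}
c([D,D'])=0\qquad\text{for all }D,D'\in\der(M,*).
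\end{equation}
Indeed, $[D,D']$ is given on $U$ by the function $\frac1\nu[H_U,H'_U]_*$. These functions do not depend on the constants chosen, so they agree on overlaps.

Writing $H_U=\sum_r\nu^rH_r$, the coefficient of $\nu^r$ in $D|_U$ is
$$X_{H_r}+\sum_{j<r}C^-_{r-j+1}(H_j,\cdot\,).$$
In particular the leading term of $D$ is a symplectic vector field. By induction on $r$, a family $D_x$ is smooth if and only if $\alpha_{D_x}$ is, and then $\partial_x\alpha_{D_x}=\alpha_{\partial_xD_x}$. Hence $c$ commutes with derivatives in the parameters.

\subsection{Automorphisms}

An {\bf automorphism} is an $\R[[\nu]]$-linear bijection of $C^\infty(M)[[\nu]]$ preserving $*$. Let $\symp_0(M,\omega)$ be the identity component of the group of symplectomorphisms, for the $C^\infty$-topology.

\begin{itemize}
\item[(B)] Each automorphism has the form $A=T\circ\varphi^*$, where $\varphi$ is a symplectomorphism and $T=\Id+O(\nu)$ is a series of differential operators \cite[Lemma 4.1]{GR}.
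\item[(C)] Each element of $\symp_0(M,\omega)$ is the endpoint of a smooth symplectic isotopy starting at the identity \cite{Wei}, \cite[Chapter 10]{MS}.
\end{itemize}

One calls $\cl(A):=\varphi$ the {\bf classical limit} of $A$, and sets $\aut_0(M,*):=\cl^{-1}(\symp_0(M,\omega))$.

\begin{rem}
Ordinary calculus applies to smooth families of derivations and automorphisms. By (A) and (B), their coefficients are continuous operators on the Fr\'echet space $C^\infty(M)$. By the Banach--Steinhaus theorem, each coefficient of a smooth family is equicontinuous, as are its derivatives in the parameters. So products of smooth families are smooth and obey the Leibniz rule. The inverse of a smooth family $T_x\circ\varphi_x^*$ is smooth, because $\varphi_x^{-1}$ is smooth in $x$ and $T_x^{-1}=\sum_k(\Id-T_x)^k$.
\end{rem}

The {\bf generator} of a smooth family of automorphisms $A_t$ is $D_t:=(\frac{d}{dt}A_t)A_t^{-1}$. Differentiating $A_t(F*G)=A_tF*A_tG$ shows that it is a family of derivations.

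\begin{defi}
A {\bf path} is a smooth family $A_t\in\aut_0(M,*)$, $t\in I$, with $A_0=\Id$. It is {\bf Hamiltonian} if its generator satisfies $c(D_t)=0$ for all $t$. The set of endpoints $A_1$ of Hamiltonian paths is denoted by $\ham(M,*)$.
\end{defi}

This agrees with \cite{LF}. If $c(D_t)=0$, then $D_t=D_{H_t}$, and $H_t$ is smooth in $t$ once it is normalized to vanish at a chosen point of each component of $M$.

The next two statements provide paths. The first is well known \cite{Fed}, and we include the usual proof, as in \cite[Proposition 2.5]{LF}, to keep track of a parameter.

\begin{prop}\label{prop:flow}
A smooth family of derivations $D_t$ generates a unique path $A_t$. If $Y_t$ is the leading term of $D_t$ and $\psi_t$ is the flow of $-Y_t$, then $\cl(A_t)=\psi_t^{-1}$. If $D_t$ depends smoothly on a further parameter, so does $A_t$.
\end{prop}

\begin{proof}
Write $D_t=Y_t+\nu R_t$. Since $\frac{d}{dt}\psi_t^*=-\psi_t^*\circ Y_t$, the problem $\frac{d}{dt}F_t=D_tF_t$, $F_0=F$, is equivalent to
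$$\psi_t^*F_t=F+\nu\int_0^t\psi_u^*(R_uF_u)\,du .$$
This determines the coefficients of $F_t$ one after the other, as smooth functions of all the variables, including any parameter. Put $A_tF:=F_t$. By uniqueness, $A_t$ is $\R[[\nu]]$-linear. It preserves $*$, since $F_t*G_t$ solves the problem with initial value $F*G$. Its leading term is $(\psi_t^{-1})^*$, so it is invertible and lies in $\aut_0(M,*)$.
\end{proof}

\begin{lemma}\label{lem:conn}
Every $A\in\aut_0(M,*)$ is the endpoint of a path.
\end{lemma}

\begin{proof}
By (C), there is a symplectic isotopy $\psi_t$ from the identity to $\cl(A)^{-1}$. Call its vector field $-Y_t$. The derivations with $\alpha_{D_t}=i(Y_t)\omega$ generate a path $B_t$ with $\cl(B_1)=\cl(A)$. So $T:=AB_1^{-1}$ is an automorphism of the form $\Id+O(\nu)$. Put $T^t:=\sum_k\binom tk(T-\Id)^k$. At each order in $\nu$, the identity $T^t(F*G)=T^tF*T^tG$ is polynomial in $t$. It holds for all positive integers, hence for all $t$. Thus $T^tB_t$ is a path ending at $A$.
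\end{proof}

\section{The formal flux and its kernel}\label{sect:flux}

The {\bf formal flux} of a path $A_t$ with generator $D_t$ is
$$\fl^*(\{A_t\}):=\int_0^1c(D_t)\,dt\ \in H^1_{dR}(M)[[\nu]].$$
When a path is deformed, the change in its flux is read off from the motion of its endpoint.

\begin{lemma}[Variation formula]\label{lem:var}
Let $A_{s,t}$, $(s,t)\in I^2$, be a smooth family in $\aut_0(M,*)$ with $A_{s,0}=\Id$, and let $E_s$ be the generator of $s\mapsto A_{s,1}$. Then
\begin{equation}\label{eq:var}
\frac{d}{ds}\fl^*(\{A_{s,t}\}_{t\in I})=c(E_s).
\end{equation}
\end{lemma}

\begin{proof}
Define derivations $P_{s,t}$ and $Q_{s,t}$ by $\partial_tA=PA$ and $\partial_sA=QA$. The equality $\partial_s\partial_tA=\partial_t\partial_sA$ reads $\partial_sP+PQ=\partial_tQ+QP$. By (\ref{eq:comm}), it gives $\partial_sc(P)=\partial_tc(Q)$. Integrate over $t\in I$, using $Q_{s,0}=0$ and $Q_{s,1}=E_s$.
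\end{proof}

We apply this first to the rescaled generator.

\begin{theorem}\label{theor:kernel}
An automorphism belongs to $\ham(M,*)$ if and only if it is the endpoint of a path with zero flux.
\end{theorem}

\begin{proof}
A Hamiltonian path has zero flux by definition. Conversely, let $A_t$ be a path with generator $D_t$. For $s\in I$, let $t\mapsto A_{s,t}$ be the path generated by $sD_t$. By Proposition \ref{prop:flow}, this family is smooth, $A_{0,t}=\Id$ and $A_{1,t}=A_t$. So $s\mapsto A_{s,1}$ is a path ending at $A_1$. By (\ref{eq:var}), its generator $E_s$ satisfies
$$c(E_s)=\frac{d}{ds}\int_0^1c(sD_t)\,dt=\fl^*(\{A_t\})\qquad\text{for every }s\in I.$$
If the flux is zero, this path is Hamiltonian, and $A_1\in\ham(M,*)$.
\end{proof}

Let $\widetilde{\aut}_0(M,*)$ be the group of paths, multiplied pointwise, modulo smooth homotopy with fixed endpoints. The classes of loops form its subgroup $\pi_1(\aut_0(M,*))$.

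\begin{prop}\label{prop:morphism}
The flux defines a surjective morphism
$$\fl^*:\widetilde{\aut}_0(M,*)\rightarrow H^1_{dR}(M)[[\nu]].$$
\end{prop}

\begin{proof}
For a homotopy with fixed endpoints we have $E_s=0$, so the flux is constant by (\ref{eq:var}).

Given paths $B_t$ and $B'_t$, take $A_{s,t}:=B_{s\cdot t}B'_t$. The family of endpoints $B_sB'_1$ has the same generator as $B_s$. Integrating (\ref{eq:var}) over $s\in I$ gives
$$\fl^*(\{B_tB'_t\})-\fl^*(\{B'_t\})=\fl^*(\{B_t\}).$$

Finally, the path with constant generator $D$ has flux $c(D)$, and $c$ is onto.
\end{proof}

We can now prove the theorem stated in the introduction.

\begin{theoremprinc}[La Fuente-Gravy]
Let $\Gamma(M,*):=\fl^*(\pi_1(\aut_0(M,*)))$ be the group of fluxes of smooth loops. Sending $A$ to the flux of any smooth path from $\Id$ to $A$ defines a morphism $\Fcal$, and the sequence of groups
$$1\rightarrow\ham(M,*)\rightarrow\aut_0(M,*)\stackrel{\Fcal}{\rightarrow}\frac{H^1_{dR}(M)[[\nu]]}{\Gamma(M,*)}\rightarrow1$$
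is exact.
\end{theoremprinc}

\begin{proof}
By Lemma \ref{lem:conn}, taking endpoints identifies $\aut_0(M,*)$ with the quotient of $\widetilde{\aut}_0(M,*)$ by $\pi_1(\aut_0(M,*))$. By Proposition \ref{prop:morphism}, $\Fcal$ is therefore a well-defined surjective morphism, and the fluxes of the paths ending at $A$ fill the coset $\Fcal(A)$. So $\Fcal(A)$ is trivial exactly when one of these paths has zero flux. By Theorem \ref{theor:kernel}, $\ker\Fcal=\ham(M,*)$. In particular, $\ham(M,*)$ is a normal subgroup of $\aut_0(M,*)$.
\end{proof}

\begin{rem}
The proof of Theorem \ref{theor:kernel} also gives the refinement in \cite[Theorem 4.4]{LF}, that a path with zero flux is homotopic with fixed endpoints to a Hamiltonian path. Since $A_{s,0}=A_{0,t}=\Id$, the families $A_{u+(1-u)t,\,t}$ and $A_{t,\,u+(1-u)t}$, $u\in I$, are homotopies with fixed endpoints. They deform the diagonal path $A_{t,t}$ into $A_t$ and into $A_{t,1}$ respectively.
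\end{rem}

\begin{rem}
The other theorem in the introduction of \cite{LF} is a separate computation for a Fedosov star product $*_{\Omega,\nabla}$. It evaluates the flux over a loop of symplectomorphisms preserving $\nabla$ and $\Omega$. It plays no role in Theorem \ref{theor:SES}, and we do not reprove it.
\end{rem}

We close by noting that the proof of Theorem \ref{theor:kernel} uses only (\ref{eq:comm}) and the solvability of (\ref{eq:Heis}) with a parameter. It therefore applies equally to the operators $(\varphi_t^{-1})^*$ on $C^\infty(M)$, for a symplectic isotopy $\varphi_t$. This gives Banyaga's characterization in an explicit form: if symplectic vector fields $X_t$ satisfy $\int_0^1[i(X_t)\omega]\,dt=0$, then the time-one maps of $sX_t$, $s\in I$, form a Hamiltonian isotopy.

\end{document}
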